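\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\numberwithin{equation}{section}

\newcommand{\EC}{\widehat{\mathbb{C}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\MH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Cantor circle Julia sets]{Short proofs of the uniformization, classification and dimension theorems for Cantor circle Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qiu and Yang proved that hyperbolic Cantor circle Julia sets are quasisymmetrically equivalent to round ones. They also classified and counted the corresponding hyperbolic components, and found the infimum and the supremum of the Hausdorff dimension on each of them. We give short proofs of these results.

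The uniformization is carried out in the logarithmic plane, where no homotopy classes have to be tracked. For the classification, one deformation moves any such map into an explicit family defined by linear inequalities in the logarithms of the moduli of the zeros and poles. This family is connected by convexity, and it also yields both dimension formulas.
\end{abstract}

\maketitle

{\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}

A \emph{Cantor circle} is a subset of the Riemann sphere homeomorphic to the product of a Cantor set and a circle. Julia sets of this kind were discovered by McMullen \cite{McM88} among the maps $z^q+\lambda/z^p$. Qiu, Yang and Yin \cite{QYY15} later wrote down an example in every topological conjugacy class. Ha\"{\i}ssinsky and Pilgrim \cite{HP12} showed that these sets are not all quasisymmetrically equivalent, and Wang and Yin \cite{WY17} described the topology of their hyperbolic components.

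The four theorems below are due to Qiu and Yang \cite{QY}. The purpose of this paper is to prove them more simply. No result of \cite{QY} or of the papers just mentioned is used.

\subsection{Statement of the results}

A homeomorphism $\phi$ between metric spaces is \emph{quasisymmetric} if there is a homeomorphism $\psi$ of $[0,\infty)$ such that $|x-y|\le t|x-z|$ implies $|\phi(x)-\phi(y)|\le\psi(t)|\phi(x)-\phi(z)|$. A \emph{standard Cantor circle} is a union of concentric round circles whose logarithmic radii form a certain self-similar Cantor set (see \S\ref{subsec:standard}).

\begin{thm}\label{thm:unif}
If the Julia set of a hyperbolic rational map is a Cantor circle, then a quasiconformal homeomorphism of $\EC$ sends it onto a standard Cantor circle. In particular, the two sets are quasisymmetrically equivalent.
\end{thm}

Write $\MM_d$ for the space of M\"obius conjugacy classes of rational maps of degree $d$. The components of its hyperbolic locus are the \emph{hyperbolic components}. Two maps are \emph{conjugate on their Julia sets} if an orientation preserving homeomorphism of $\EC$ restricts to a conjugacy between these sets.

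\begin{thm}\label{thm:conj}
Two hyperbolic rational maps with Cantor circle Julia sets belong to one hyperbolic component of $\MM_d$ exactly when they are conjugate on their Julia sets.
\end{thm}

Let $T(d)$ be the number of tuples $(d_1,\dots,d_n)$ of positive integers with $n\ge2$, $\sum d_i=d$ and $\sum 1/d_i<1$. Let $T_0(d)$ be the number of those for which $n$ is odd and $(d_1,\dots,d_n)=(d_n,\dots,d_1)$.

\begin{thm}\label{thm:number}
There are exactly $T(d)+T_0(d)$ Cantor circle hyperbolic components in $\MM_d$.
\end{thm}

The \emph{conformal dimension} $\dim_C X$ is the infimum of the Hausdorff dimensions $\dim_H Y$ of the quasisymmetric images $Y$ of $X$.

\begin{thm}\label{thm:dim}
For every Cantor circle hyperbolic component $\MH$ and every $f_0\in\MH$,
\[
\inf_{f\in\MH}\dim_H J(f)=\dim_C J(f_0)\qquad\text{and}\qquad\sup_{f\in\MH}\dim_H J(f)=2.
\]
\end{thm}

The last theorem in the introduction of \cite{QY} concerns the range of the dimension and includes parabolic maps. It is deduced there from Theorem \ref{thm:dim} and known results, and we do not revisit it.

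\subsection{Organization of the paper and sketch of the proofs}

In \S\ref{sec:unif} we prove Theorem \ref{thm:unif}. As in \cite{QY}, the proof is an instance of the classical pullback argument (compare \cite[Appendix A]{McM98}). We start from an annulus with smooth boundary in the Fatou set and work on its universal cover, where each branch of the map is a homeomorphism between strips. This removes the need for quasicircles, boundary conjugacies, a quasiregular model map and homotopies. The three types of maps in \cite{QY} are treated at once.

In \S\ref{sec:conj} we prove Theorem \ref{thm:conj}. The proof in \cite{QY} classifies branched coverings from an annulus to a disk up to homotopy and then undoes their twists one by one. We replace this by two observations. First, if the zeros and poles lie in well separated clusters, then $\log|f|$ is nearly a piecewise linear function of $\log|z|$, and a set of linear inequalities guarantees a Cantor circle. The arguments of the zeros and poles are unconstrained, so the resulting family is a convex set times a torus. Second, any map can be moved into this family by pushing its critical values deep into two disks. Theorem \ref{thm:number} follows in \S\ref{sec:number}.

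Several ingredients have antecedents. Our family enlarges the one in \cite{QYY15}, and Wang and Yin \cite{WY17} parametrize the maps on the critical annuli by their zeros. Piecewise linear models go back to McMullen \cite{McM88} and Shishikura \cite{Shi89}, and Luo \cite{Luo} obtains them as limits of quasiconformal stretching. The deformation uses the surgery principle of \cite{Shi87}. We have not seen the convexity argument elsewhere.

In \S\ref{sec:inf} and \S\ref{sec:sup} we prove Theorem \ref{thm:dim}. Like \cite{QY}, we quote the conformal dimension of a product and Shishikura's theorem on parabolic bifurcation. The latter is applied only to $z^D+c$, so the pinching theory of \cite{CT18} is not needed. Appendix \ref{sec:app} proves the elementary description of the Fatou set that is taken as known in \cite{QY}.

\medskip
\noindent\textbf{Notations.} Round annuli are written with logarithmic radii: $\A[u,v]=\{u\le\log|z|\le v\}$ has \emph{width} $v-u$ and interior $\A(u,v)$. A subset of $\C^*=\C\setminus\{0\}$ is \emph{essential} if it separates $0$ from $\infty$. Essential Jordan curves are oriented counterclockwise, and disjoint essential sets are listed from $0$ to $\infty$.

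\section{Quasisymmetric uniformization}\label{sec:unif}

\subsection{Combinations and isolating annuli}

A \emph{combination} is a vector $\bm=(m_1,\dots,m_n)$ of $n\ge2$ nonzero integers with alternating signs such that the numbers $d_i:=|m_i|$ satisfy $\sum1/d_i<1$. Its \emph{degree} is $d=\sum d_i$ and its \emph{reverse} is $(m_n,\dots,m_1)$. Note that every $d_i\ge2$.

\begin{defi}
An \emph{isolating annulus} of a rational map $f$ is a closed essential annulus $A$ with smooth boundary such that $A$ contains no critical value, $f^{-1}(A)\subset\operatorname{int}A$, and $f^{-1}(A)$ has $n\ge2$ components $A_1,\dots,A_n$, all essential.
\end{defi}

The complement $U$ of such an annulus consists of two disks $U_0\ni0$ and $U_\infty\ni\infty$, and $f(\overline U)\subset U$. By the Schwarz lemma, every orbit in $U$ tends to an attracting cycle in $U$. Since $U$ contains the critical values, $f$ is hyperbolic and
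\begin{equation}\label{equ:J}
J(f)=\bigcap_{k\ge0}f^{-k}(A).
\end{equation}

Each $f:A_i\to A$ is a covering of annuli. Let $m_i$ be its signed degree, that is, the winding number about $0$ of the image of a core curve. Then $m_i>0$ exactly when inner boundary goes to inner boundary. The gap between $A_i$ and $A_{i+1}$ is mapped into a single component of $U$, so the signs alternate. Gr\"otzsch's inequality gives $\sum1/d_i<1$. Hence $\bm$ is a combination of degree $\deg f$, and we say that $f$ \emph{has combination} $\bm$.

Conjugating by $1/z$ reverses $\bm$. The types I, II and III of \cite{QY} are the cases where $(m_1,m_n)$ has signs $(-,+)$, $(+,+)$ and $(-,-)$.

\begin{lem}\label{lem:annulus}
A hyperbolic rational map with a Cantor circle Julia set has an isolating annulus, after a M\"obius conjugation.
\end{lem}

\begin{proof}
By Lemma \ref{lem:nested}, there are two simply connected Fatou components $D_0$, $D_\infty$ which contain all critical values and are separated by every Julia component. Each is mapped onto one of the two with degree at least $2$.

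Choose hyperbolic disks $U_0\Subset D_0$ and $U_\infty\Subset D_\infty$ containing the critical values. In a non-periodic component, take any such disk. In the periodic ones, take disks of a common large radius centered at the attracting periodic points. By the Schwarz lemma, $U=U_0\cup U_\infty$ satisfies $f(\overline U)\subset U$.

Normalize so that $0\in U_0$ and $\infty\in U_\infty$, and put $A=\EC\setminus U$. Every component of $f^{-1}(A)$ covers $A$, so it contains a Julia component and is essential. If there were only one, all the sets $f^{-k}(A)$ would be annuli. Then \eqref{equ:J}, whose proof does not use $n\ge2$, would make $J(f)$ connected.
\end{proof}

\subsection{Standard Cantor circles and the uniformization}\label{subsec:standard}

Given $\bm$, choose disjoint closed intervals $I_1<\dots<I_n$ in $[0,1]$ of lengths $1/d_i$, with $0\in I_1$ and $1\in I_n$. Let $L_i$ be the affine map of slope $m_i$ taking $I_i$ onto $[0,1]$, and let $K$ be the attractor of $L_1^{-1},\dots,L_n^{-1}$. The \emph{standard Cantor circle} is
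\[
J(\bm):=\{z\in\C^*:\log|z|\in K\}.
\]
This is the set defined in \cite{QY}, scaled by the factor $e$. In view of Lemma \ref{lem:annulus}, Theorem \ref{thm:unif} follows from the next result, because quasiconformal homeomorphisms of $\EC$ are quasisymmetric.

\begin{thm}\label{thm:model}
If $f$ has combination $\bm$, then there is a quasiconformal homeomorphism $\Phi$ of $\EC$ fixing $0$ and $\infty$ such that $\Phi(J(f))=J(\bm)$.
\end{thm}

\begin{proof}
Let $K_0=[-\delta,1+\delta]$ and $K_{k+1}=\bigcup_iL_i^{-1}(K_k)$. For small $\delta>0$ the intervals $L_i^{-1}(K_0)$ are disjoint and interior to $K_0$, and $\bigcap_k K_k=K$. Extend the $L_i$ to complex affine maps and consider the strips
\[
S=\exp^{-1}(A),\quad S_i=\exp^{-1}(A_i),\quad S'=\{\re w\in K_0\},\quad S_i'=L_i^{-1}(S').
\]
The covering $f:A_i\to A$ lifts to a conformal \emph{homeomorphism} $F_i:S_i\to S$ with $F_i(w+2\pi\ii)=F_i(w)+2\pi\ii m_i$. The map $L_i:S_i'\to S'$ satisfies the same identity.

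Call a homeomorphism \emph{periodic} if it preserves orientation and commutes with $w\mapsto w+2\pi\ii$. Such a map between strips sends left edge to left edge. If $\phi:S\to S'$ is periodic, then so is $L_i^{-1}\circ\phi\circ F_i:S_i\to S_i'$, and it has the same maximal dilatation.

Take a diffeomorphism of $\EC$ which preserves orientation, fixes $0$ and $\infty$, and sends $A$ onto $\A[-\delta,1+\delta]$. Let $\phi_0$ be a lift of it under $\exp$. Put $\phi_1=\phi_0$ off $\operatorname{int}S$ and $\phi_1=L_i^{-1}\circ\phi_0\circ F_i$ on $S_i$. There remain $n+1$ smooth strips, on whose edges $\phi_1$ is prescribed. Extend $\phi_1$ to periodic diffeomorphisms from these onto the corresponding strips of the model, by straightening the strips and interpolating linearly. By periodicity, $\phi_1$ is quasiconformal. For $k\ge1$ define
\[
\phi_{k+1}=\begin{cases}L_i^{-1}\circ\phi_k\circ F_i&\text{on }S_i,\quad 1\le i\le n,\\ \phi_1&\text{elsewhere}.\end{cases}
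\]
Inductively $\phi_k=\phi_0$ on $\partial S$, so the two formulas agree on $\partial S_i$. Smooth curves are removable, so the $\phi_k$ are periodic and uniformly quasiconformal.

They descend to homeomorphisms $\Phi_k$ of $\EC$ fixing $0$ and $\infty$. By induction,
\[
\Phi_{k+1}=\Phi_k\ \text{ off } f^{-k}(A),\qquad \Phi_k(f^{-k}(A))=\{\log|z|\in K_k\}.
\]
In particular they all agree on $U$, so a subsequence converges to a quasiconformal homeomorphism $\Phi$. It equals $\Phi_k$ off $f^{-k}(A)$, and therefore sends $f^{-k}(A)$ onto $\{\log|z|\in K_k\}$. Now intersect over $k$ and use \eqref{equ:J}.
\end{proof}

\section{Topological conjugacy and hyperbolic components}\label{sec:conj}

We fix a combination $\bm$ of degree $d$, and a number $\rho$ so large that
\[
\varepsilon:=\frac{2d}{e^\rho-1}<1.
\]

\subsection{A connected family of maps}

Put $m_0=m_{n+1}=0$. Split $\{1,\dots,2d\}$ into blocks $\Lambda_0,\dots,\Lambda_n$ of sizes $|m_{i+1}-m_i|$, and let $\sigma_j=\pm1$ be the sign of $m_{i+1}-m_i$ for $j\in\Lambda_i$. For $a=(a_0,\dots,a_{2d})\in(\C^*)^{2d+1}$, write $x_j=\log|a_j|$ and define
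\[
f_a(z)=a_0\prod_{j=1}^{2d}\Big(1+\frac z{a_j}\Big)^{\sigma_j},\qquad
\ell_i(x)=x_0+\sum_{j\in\Lambda_0\cup\dots\cup\Lambda_{i-1}}\sigma_j(x-x_j)\quad(1\le i\le n).
\]
The slope of $\ell_i$ is $m_i$, whatever $a$ is.

\begin{defi}
Let $\Omega_\rho$ be the set of those $a$ for which there are real numbers $u<p_1<q_1<\dots<p_n<q_n<v$ such that, with $q_0=-\infty$ and $p_{n+1}=+\infty$,
\begin{enumerate}
\item[(S1)] $q_i+\rho<x_j<p_{i+1}-\rho$ for $j\in\Lambda_i$ and $0\le i\le n$;
\item[(S2)] $\ell_i([p_i,q_i])\supset[u-1,v+1]$ for $1\le i\le n$.
\end{enumerate}
\end{defi}

Suppose that (S1) holds. Then no zero of $f_a$ cancels a pole, so $\deg f_a=d$. On $E_i:=\A[p_i,q_i]$, the map $f_a$ is a monomial of degree $m_i$ and modulus $e^{\ell_i(\log|z|)}$, multiplied by $2d$ factors $(1+\xi)^{\pm1}$. Here $\xi$ is $a_j/z$ or $z/a_j$, and $|\xi|<e^{-\rho}$. Both $\big|\log|1+\xi|\big|$ and $|\xi/(1+\xi)|$ are less than $1/(e^\rho-1)$. Hence
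\begin{equation}\label{equ:est}
\Big|\log|f_a(z)|-\ell_i(\log|z|)\Big|<\varepsilon,\qquad\Big|\frac{zf_a'(z)}{f_a(z)}-m_i\Big|<\varepsilon\qquad(z\in E_i).
\end{equation}

\begin{lem}\label{lem:family}
The set $\Omega_\rho$ is path connected and nonempty. For $a\in\Omega_\rho$, the annulus $A=\A[u,v]$ is isolating for $f_a$, with combination $\bm$ and with $A_i\subset E_i$.
\end{lem}

\begin{proof}
Since the slope of $\ell_i$ is fixed, (S2) amounts to one linear inequality at $p_i$ and one at $q_i$. So all the conditions are linear inequalities in the variables $x_j,p_i,q_i,u,v$. The admissible vectors $(x_j)$ form a projection of a convex set, and the arguments of the $a_j$ are free. Thus $\Omega_\rho$ is a convex set times a torus.

To exhibit a point, let $y_0=-1$ and $y_n=2$. For $0<i<n$ let $y_i$ solve $L_i(y_i)=L_{i+1}(y_i)$. These two maps have slopes of opposite signs and take the same value at the facing endpoints of $I_i$ and $I_{i+1}$, so $y_i$ lies between these intervals. For $R=e^\tau$, take $a_0=R^{L_1(-1)}$ and $a_j=R^{y_i}$ for $j\in\Lambda_i$. Then $f_a$ is
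\begin{equation}\label{equ:gR}
g_R(z):=R^{L_1(-1)}\prod_{i=0}^n\big(1+z/R^{y_i}\big)^{m_{i+1}-m_i},
\end{equation}
and $\ell_i(\tau x)=\tau L_i(x)$. Fix a small $\delta>0$ and put
\[
[u,v]=\tau\,[-2\delta,1+2\delta],\qquad[p_i,q_i]=\tau\,L_i^{-1}([-3\delta,1+3\delta]).
\]
These numbers are correctly ordered because $d_i\ge2$, and (S1), (S2) hold for all large $\tau$.

Now let $a\in\Omega_\rho$. By (S2) and \eqref{equ:est}, $|f_a|<e^u$ on one boundary circle of $E_i$ and $|f_a|>e^v$ on the other. For $w\in A$, the function $f_a-w$ has winding number $0$ on the first circle and $m_i$ on the second. As $f_a$ has no pole in $E_i$, it takes the value $w$ there $d_i$ times. This accounts for all $d$ preimages of $w$, so $f_a^{-1}(A)\subset\bigcup E_i\subset\operatorname{int}A$.

By \eqref{equ:est} there is no critical point in $E_i$, so each component of $f_a^{-1}(A)$ is an annulus covering $A$. On its core curve $f_a$ has nonzero winding number. Since $f_a$ has no zero or pole in $E_i$, this curve is essential and the winding number is $m_i$. Hence there is exactly one component in each $E_i$.
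\end{proof}

\subsection{Deforming a map into the family}

We use a classical consequence of Teichm\"uller's extremal problem \cite[Chapter 4]{Ahl73}:
\begin{equation}\label{equ:round}
\parbox{0.82\textwidth}{\emph{For every $M>0$, each essential annulus of sufficiently large modulus contains a round annulus $\A[x,x+M]$.}}
\end{equation}

\begin{lem}\label{lem:deform}
Every map $f$ with combination $\bm$ lies in the same hyperbolic component as some $f_a$ with $a\in\Omega_\rho$.
\end{lem}

\begin{proof}
Let $A$ be an isolating annulus with complement $U$. After a M\"obius conjugation close to the identity, we may assume that $f(0),f(\infty)\in\C^*$.

\smallskip
\textbf{Step 1}: \emph{Pushing the critical values inward.}
Let $\chi:U\to\D$ be a Riemann map on each of $U_0$ and $U_\infty$, with $\chi(0)=\chi(\infty)=0$, and put $U(r)=\{|\chi|<r\}$. Fix $r<1$ such that $U(r)$ contains $f(\overline U)$ and the critical values. Take a smooth function $\eta$ equal to $1$ on $[0,r]$ and to $0$ near $1$. Let $h_t$, $t\ge0$, be the flow given by $\dot\chi=-\eta(|\chi|)\chi$ on $U$ and by the identity on $A$. On $U(r)$ it is conformal, with $\chi\circ h_t=e^{-t}\chi$.

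The map $G_t=h_t\circ f$ is holomorphic on $U$, equals $f$ on $f^{-1}(A)$, and sends both $U$ and $W:=A\setminus f^{-1}(A)$ into $U$. The sphere is the disjoint union of $U$, $J(f)$ and the sets $f^{-k}(W)$, $k\ge0$. Let $\mu_t$ be the Beltrami coefficient of $h_t\circ f^{k+1}$ on $f^{-k}(W)$, and zero elsewhere. Then $\mu_t$ is $G_t$-invariant, is pointwise continuous in $t$, and has dilatation at most that of $h_t$.

By the Ahlfors--Bers theorem \cite{AB60}, the quasiconformal maps $\phi_t$ with coefficient $\mu_t$ fixing $0,1,\infty$ depend continuously on $t$. So
\[
f_t:=\phi_t\circ G_t\circ\phi_t^{-1}
\]
is a path of rational maps of degree $d$ starting at $f$. The set $\phi_t(U(e^{-t}r))$ contains the critical values of $f_t$ and the image under $f_t$ of $\phi_t(\overline U)$. By the Schwarz lemma, every $f_t$ is hyperbolic.

\smallskip
\textbf{Step 2}: \emph{Reading off the inequalities.}
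Since $\phi_t$ is conformal on $U$, the set $\phi_t\big(U\setminus\overline{U(e^{-t})}\big)$ consists of two essential annuli of modulus $t/2\pi$. Given a large $M$, use \eqref{equ:round} to fix $t$ so that they contain $\A[u-M,u]$ and $\A[v,v+M]$ respectively, for some $u<v$. Put $g=f_t$ and $B=\A[u-M,v+M]$. Then $B$ contains $\phi_t(A)$ and misses $\phi_t(U(e^{-t}r))$. Hence $B$ contains no critical value of $g$, and
\[
g^{-1}(B)\subset\phi_t(A)\subset\A(u,v).
\]
The components of $g^{-1}(B)$ are therefore annuli $B_i\supset\phi_t(A_i)$ covering $B$ with signed degrees $m_i$.

Each of the $n+1$ components of $\EC\setminus\bigcup B_i$ is mapped into one component of $\EC\setminus B$, so it contains only zeros or only poles of $g$. Number these components $0,\dots,n$. By the argument principle, the $i$-th one contains $m_{i+1}-m_i$ zeros minus poles. Also $g(0),g(\infty)\in\C^*$. Thus $g=f_a$ for some $a$ such that $-a_j$ lies in the $i$-th component when $j\in\Lambda_i$.

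The preimages in $B_i$ of $\A(u-M,u-2)$ and $\A(v+2,v+M)$ are disjoint essential annuli of modulus $(M-2)/(2\pi d_i)$. If $M$ was chosen large enough, each contains a closed round annulus of width $2\rho$, by \eqref{equ:round}. Let $p_i<q_i$ be the logarithmic radii of the two middle circles. Then $u<p_1<\dots<q_n<v$, and (S1) holds. On one of the two circles $\log|g|<u-2$, and on the other $\log|g|>v+2$. So (S2) follows from \eqref{equ:est}, and $a\in\Omega_\rho$.
\end{proof}

The two lemmas show that \emph{the maps with combination $\bm$ all lie in one hyperbolic component $\MH(\bm)$, which contains $f_a$ for every $a\in\Omega_\rho$.} This component does not depend on $\rho$.

\begin{proof}[Proof of Theorem \ref{thm:conj}]
Maps in one hyperbolic component are conjugate on their Julia sets by \cite{MSS83}. Conversely, let $\phi$ conjugate $f_1$ to $f_2$ on their Julia sets. By Lemma \ref{lem:annulus} we may assume that both maps have isolating annuli. By Theorem \ref{thm:model} their Julia components are nested essential Jordan curves. Replacing $f_2$ by $1/f_2(1/z)$ if necessary, we may assume that $\phi$ preserves the order of these curves, and hence their orientations.

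The preimage of any Julia component consists of one Julia component in each $A_i$, mapped with signed degree $m_i$. So the conjugacy forces the two combinations to be the same vector $\bm$, and $f_1,f_2\in\MH(\bm)$.
\end{proof}

\section{Number of Cantor circle hyperbolic components}\label{sec:number}

\begin{proof}[Proof of Theorem \ref{thm:number}]
By Lemma \ref{lem:annulus} and Theorem \ref{thm:model}, the Cantor circle hyperbolic components are exactly the $\MH(\bm)$. By the preceding proof, $\MH(\bm)=\MH(\bm')$ if and only if $\bm'$ is $\bm$ or its reverse. There are $2T(d)$ combinations of degree $d$. Since the signs alternate, $2T_0(d)$ of them are fixed by reversal. So reversal has $T(d)+T_0(d)$ orbits.
\end{proof}

\section{Hausdorff dimension of Cantor circles: The infimum}\label{sec:inf}

Let $\MH=\MH(\bm)$, and let $\alpha\in(0,1)$ solve $\sum d_i^{-\alpha}=1$. We use the fact that $\dim_C(X\times[0,1])=1+\alpha$ for every compact Ahlfors $\alpha$-regular metric space $X$ (see \cite[Proposition 2.9]{Pan89} and \cite{Tys00}).

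\begin{proof}[Proof of the first part of Theorem \ref{thm:dim}]
The self-similar set $K$ is Ahlfors $\alpha$-regular, and $J(\bm)$ contains a bi-Lipschitz copy of $K\times[0,1]$. By Theorem \ref{thm:model},
\[
1+\alpha\le\dim_CJ(\bm)=\dim_CJ(f_0)\le\inf_{f\in\MH}\dim_HJ(f).
\]

Given $s>1+\alpha$, we have $\sum d_i^{1-s}<1$. Take $\rho$ so large that $\lambda:=\sum d_i(d_i-\varepsilon)^{-s}<1$, and let $f=f_a$ with $a\in\Omega_\rho$. The map $\exp$ sends the rectangle $Q=[u,v]\times[0,2\pi]$ onto $A$. It has $d^k$ lifts under the covering $f^k:f^{-k}(A)\to A$, and their images cover $J(f)$.

Exactly $d_{i_1}\cdots d_{i_k}$ of these images have itinerary $A_{i_1},\dots,A_{i_k}$. By \eqref{equ:est}, each of them has diameter at most $\diam Q/\prod_j(d_{i_j}-\varepsilon)$ in the metric $|dz|/|z|$. The $s$-th powers of all the diameters thus add up to at most $\lambda^k(\diam Q)^s$, which tends to $0$. Hence $\dim_HJ(f)\le s$, and the inequalities above are equalities.
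\end{proof}

\section{Hausdorff dimension of Cantor circles: The supremum}\label{sec:sup}

We show that $\MH$ contains small perturbations of $P_c(z)=z^D+c$, in a suitable sense, whenever $P_c$ has a finite attracting fixed point. For fixed $D\ge2$, these parameters form the path connected set
\[
\Gamma=\{z-z^D: D|z|^{D-1}<1\}\ni0.
\]
Two known facts are needed.

The first is the stability of repellers. If $P$ is a hyperbolic polynomial and rational maps $G_k$ converge to $P$ uniformly near $J(P)$, then $\liminf\dim_HJ(G_k)\ge\dim_HJ(P)$. Indeed, the expanding set $J(P)$ persists inside $J(G_k)$, and its dimension varies continuously (see \cite{Rue82} and \cite[\S\S2--3]{Shi98}).

The second is a special case of \cite[Theorem 2]{Shi98}. As in \cite[\S6]{QY}, critical points are counted without multiplicity.

\begin{thm}[Shishikura]\label{thm:shi}
Let the rational map $P$ have a parabolic fixed point $z_0$ of multiplier $1$ whose immediate basin contains only one critical point. Let $G_k\to P$ be rational maps of the same degree, with fixed points $z_k\to z_0$ of multipliers $e^{2\pi\ii\theta_k}$, where $\theta_k=1/\big(k+1/(k+\ii)\big)$. Then $\dim_HJ(G_k)\to2$.
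\end{thm}

Apply this with $G_k=P_{c_k}$, where $c_k=z_k-z_k^D$, $Dz_k^{D-1}=e^{2\pi\ii\theta_k}$ and $z_k\to D^{-1/(D-1)}$. Since $\im\theta_k>0$, we have $c_k\in\Gamma$. Hence
\begin{equation}\label{equ:sup}
\sup_{c\in\Gamma}\dim_HJ(P_c)=2,
\end{equation}
as Shishikura observed for $D=2$.

\begin{proof}[Proof of the second part of Theorem \ref{thm:dim}]
After reversing $\bm$ if necessary, there are two cases. If $m_1>0$, put $D=d_1$ and $\nu=1$. If $m_1<0$ and $m_n<0$, put $D=d_1d_n$ and $\nu=2$.

Consider the map $g_R\in\MH$ of \eqref{equ:gR} in the two charts $z$ and $\zeta=R/z$. As $R\to\infty$, uniformly for bounded $z$ and $\zeta$,
\begin{align*}
g_R(z)&=R^{L_1(0)}(z+1/R)^{m_1}(1+o(1)),\\
g_R(R/\zeta)&=R^{L_n(1)}(\zeta+1/R)^{-m_n}(1+o(1)).
\end{align*}
Here $L_1(0)$ is $0$ or $1$ according as $m_1>0$ or $m_1<0$, and $L_n(1)$ is $1$ or $0$ according as $m_n>0$ or $m_n<0$. So in these charts $g_R+c$ converges, locally uniformly in the point and in $c$, to the following self-map $Q_c$ of the disjoint union of the planes $\C_z$ and $\C_\zeta$:
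\[
z\mapsto\begin{cases}z^{d_1}+c\in\C_z&(m_1>0),\\ z^{d_1}\in\C_\zeta&(m_1<0),\end{cases}
\qquad
\zeta\mapsto\begin{cases}\zeta^{d_n}\in\C_\zeta&(m_n>0),\\ \zeta^{d_n}+c\in\C_z&(m_n<0).\end{cases}
\]
In both cases $Q_c^\nu=P_c$ on $\C_z$.

By Lemma \ref{lem:family}, the critical values of $g_R$ lie outside $R^{-2\delta}\le|z|\le R^{1+2\delta}$. Hence those of $g_R+c$ approach the two points $z=c$ and $\zeta=0$. For $c\in\Gamma$, both points tend to attracting cycles of $Q_c$. The first does because it is the only finite critical value of $P_c$. The second is either a superattracting fixed point or is mapped to the first.

Join $0$ to a given $c_*\in\Gamma$ by a path in $\Gamma$. Attraction to an attracting cycle is an open condition and the path is compact. So for all large $R$, the map $g_R+c$ is hyperbolic for every $c$ on the path, and therefore $g_R+c_*\in\MH$. Since $(g_R+c_*)^\nu\to P_{c_*}$ locally uniformly in $\C$, the stability of repellers gives
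\[
\sup_{f\in\MH}\dim_HJ(f)\ge\dim_HJ(P_{c_*}).
\]
The result now follows from \eqref{equ:sup}.
\end{proof}

\appendix
\section{The Fatou components}\label{sec:app}

For completeness we prove the topological facts used in Lemma \ref{lem:annulus}. A \emph{side} of a Jordan curve is a component of its complement in $\EC$.

\begin{lem}\label{lem:nested}
Let $f$ be hyperbolic of degree $d\ge2$, and suppose that $J=J(f)$ is a Cantor circle. Then there are two Fatou components $D_0$, $D_\infty$ which are Jordan domains, contain all critical values, and are separated by every component of $J$. Each is mapped onto $D_0$ or $D_\infty$ with degree at least $2$.
\end{lem}

\begin{proof}
The components of $J$ form a continuous family of Jordan curves over a Cantor set, and two Fatou points separated by one curve are separated by the nearby ones. By compactness, some finite subset $E$ of the Fatou set meets both sides of every component.

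Let $P$ be a domain bounded by finitely many components of $J$. There are no critical points in $J$, so $f^{-k}(\partial P)$ is also a finite union of components of $J$. It cuts the sphere into domains whose Euler characteristics $\chi$ add up to $2$, and at most $\#E$ of these domains are disks. With the Riemann--Hurwitz formula this gives
\[
2-\#E\le\chi(f^{-k}(P))\le d^{k-1}\chi(f^{-1}(P))\qquad(k\ge1).
\]
Hence $\chi(f^{-1}(P))\ge0$. So $P$ is not triply connected, and if $P$ is an annulus, it contains no critical value.

Thus among any three components of $J$, one separates the other two. The sides therefore form two chains under inclusion, and each chain has a common point in $E$. Let $D_0$ and $D_\infty$ be the Fatou components of these two points. They are separated by every component of $J$. Of two components, the nearer one separates $D_0$ from the farther one. So $\partial D_0$ lies in a single component, and $D_0$ is a side of it. The same holds for $D_\infty$. By the previous paragraph, the closed annulus $A^*$ between them contains no critical value.

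The Fatou component $f(D_0)$ has connected boundary, so it is a side of a component of $J$ and must be $D_0$ or $D_\infty$. Suppose that $f|_{D_0}$ had degree one. Then the component of $f^{-1}(A^*)\subset A^*$ containing $\partial D_0$ would have the same modulus as $A^*$, and so would equal $A^*$. This would force $d=1$. The same argument applies to $D_\infty$.
\end{proof}

\end{document}
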